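# Quillen's Theorem A for strict ∞-categories: basic localizers and minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Theorem A of Ara and Maltsiniotis for strict ∞-categories from Thomason equivalences to the weak equivalences attached to an arbitrary basic localizer of Cat. We prove that in every finite dimension these are the only basic localizers. In particular, Grothendieck's minimality conjecture holds for strict $n$-categories for all finite $n$. For $n=\infty$, the classification holds exactly for the localizers stable under filtered colimits, and minimality fails: we prove Theorem A for a class strictly smaller than that of Thomason equivalences.

**Keywords.** Strict ∞-categories, Theorem A, basic localizers, Street's nerve, orientals, slices, oplax transformations.

## Introduction

### Theorem A and basic localizers

Quillen's Theorem A [Q] gives a local criterion for a functor between small categories to be a *Thomason equivalence*, that is, to induce a weak equivalence of nerves. Grothendieck [Gr] took this criterion as an axiom. A *basic localizer* is a weakly saturated class of functors that makes categories with an initial object equivalent to the point and satisfies the relative form of Theorem A. He conjectured that the Thomason equivalences form the smallest such class, and Cisinski [Ci] proved it. For categories, Theorem A thus characterizes the Thomason equivalences.

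### Higher categories

Theorem A was extended to strict 2-categories by Bullejos and Cegarra [BC], and to triangles of lax 2-functors commuting up to a transformation by Chiche [Ch1]. Chiche [Ch2] also showed that the basic localizers of $2\text{-Cat}$ correspond bijectively to those of $\mathrm{Cat}$, which gives minimality in dimension 2.

In arbitrary dimension, Thomason equivalences are defined by Street's nerve $N$. Ara and Maltsiniotis [AM1, AM2] proved Theorem A for them, for triangles commuting up to an oplax transformation. Gagna [Ga] showed that these equivalences give the homotopy category of spaces, and a recent preprint [O] constructs the corresponding model structures in all dimensions. For weak higher categories, Gepner and Heine [GH] have obtained a Theorem A in the form of a cofinality criterion.

The introduction of [AM1] poses the problem of extending Chiche's classification and the minimality theorem to higher dimensions. To our knowledge, it has remained open for every $n\ge3$. We settle it for all $n\le\infty$.

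### The results

The axioms are not written out in [AM1], and we use the direct transcription of Grothendieck's. A *basic localizer of $n\text{-Cat}$* is a weakly saturated class that makes the slices $c\backslash C$ equivalent to the point and satisfies Theorem A for commutative triangles (3.1). For a basic localizer $V$ of $\mathrm{Cat}$, let $V_n$ be the class of strict $n$-functors $A\to B$ such that the induced functor $\mathbf\Delta/NA\to\mathbf\Delta/NB$ between categories of simplices lies in $V$.

**Theorem I.** *Let $1\le n\le\infty$ and let $V$ be a basic localizer of $\mathrm{Cat}$. Then $V_n$ is a basic localizer of $n\text{-Cat}$. Moreover, let $u:A\to B$, $v:A\to C$, $w:B\to C$ be strict $n$-functors and $\alpha:v\Rightarrow wu$ an oplax transformation. If the induced functor $c\backslash A\to c\backslash B$ is in $V_n$ for every object $c$ of $C$, then $u$ is in $V_n$.*

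The main theorem of [AM1] is the case where $V$ is the smallest basic localizer, and the general case follows by the same method. Our main results concern the converse.

**Theorem II.** *For $1\le n<\infty$, the map $V\mapsto V_n$ is a bijection from the basic localizers of $\mathrm{Cat}$ onto those of $n\text{-Cat}$. In particular, the Thomason equivalences form the smallest basic localizer of $n\text{-Cat}$. For $n=\infty$, this map is a bijection onto the basic localizers that are stable under filtered colimits.*

**Theorem III.** *There is a basic localizer $W^\sharp$ of $\infty\text{-Cat}$ strictly contained in the class of Thomason equivalences. It satisfies Theorem A up to oplax transformation, is stable under all dualities, and contains all equivalences of strict ∞-categories.*

So the hypothesis on filtered colimits cannot be dropped. Nor can it be replaced by the dual forms of Theorem A together with invariance under equivalences. Concretely, no zigzag in $W^\sharp$ connects the strict ∞-groupoid $\prod_{d\ge1}K(\mathbb Z,d)$ to a finite-dimensional ∞-category. We do not determine the smallest basic localizer of $\infty\text{-Cat}$.

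### Contents of the article

Sections 1 and 2 collect the known results that we use. Section 3 proves Theorem I. Section 4 proves Theorem II, by resolving an $n$-category by orientals and arguing by induction on dimension. Sections 5 and 6 construct an invariant, the *homology at infinity*, which vanishes in finite dimension. Section 7 proves Theorem A for this invariant; the explicit simplicial homotopy of [AM1] is essential there. Section 8 treats dualities and equivalences.

All ∞-categories are small and strict, and *functor* means strict ∞-functor. The terminal ∞-category is denoted by $e$.

## 1. Basic localizers of Cat

**1.1.** A class of arrows is *weakly saturated* if it contains the identities, satisfies two out of three, and contains $r$ whenever $ri=1$ and $ir$ is in the class. A *basic localizer of* $\mathrm{Cat}$ is a weakly saturated class $V$ such that:

- $A\to e$ is in $V$ whenever $A$ has an initial object;
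- a functor $A\to B$ over $C$ is in $V$ whenever all the functors $c\backslash A\to c\backslash B$ are.

Basic localizers are stable under passage to opposite categories, so this agrees with the usual definition by terminal objects. They are also stable under filtered colimits [Ma, §§1.1 and 2.4].

**Theorem 1.2** (Quillen, Cisinski). *The Thomason equivalences form a basic localizer of $\mathrm{Cat}$, contained in every other one.*

*Proof.* See [Q] and [Ci]. ∎

**1.3.** For a simplicial set $K$, there is a natural weak equivalence $N(\mathbf\Delta/K)\to K$. When $K$ is the nerve of a category, it is the nerve of a functor. Let $V_{\mathbf\Delta}$ be the class of simplicial maps $f$ such that $\mathbf\Delta/f$ is in $V$. By Theorem 1.2, it contains the weak equivalences, and a functor between categories is in $V$ if and only if its nerve is in $V_{\mathbf\Delta}$.

## 2. Reminders on transformations and slices

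**2.1.** We use Steiner's adjunction $\lambda\dashv\nu$ between ∞-categories and augmented directed complexes [St], [AM1, §3]. The group $\lambda(C)_i$ is generated by the classes $[x]$ of $i$-cells, with relations $[x*_jy]=[x]+[y]$, and $\partial[x]=[t(x)]-[s(x)]$. Identities have class zero.

The oriental $\mathcal O_p$ is $\nu(\mathsf c\Delta_p)$, where $\mathsf c\Delta_p\simeq\lambda(\mathcal O_p)$ is the normalized chain complex of $\Delta_p$. It is a $p$-category, freely generated by one atom for each face of $\Delta_p$. Street's nerve is given by $(NC)_p=\operatorname{Hom}(\mathcal O_p,C)$; it preserves filtered colimits. We call $C$ *weakly contractible* if $NC$ is.

The Gray tensor product $\otimes$ is a biclosed monoidal structure on $\infty\text{-Cat}$ with unit $e$, and $\lambda$ is monoidal [AM3, Appendix A].

**2.2.** A *transformation* $\alpha:f\Rightarrow g$ between functors $X\to C$ is a functor $\Delta_1\otimes X\to C$ with ends $f$ and $g$. It is the same thing as an oplax transformation [AM1, 4.2 and 4.4]. It is thus given by an $(i+1)$-cell $\alpha_x$ for each $i$-cell $x$, subject to equations that include $\alpha_{1_x}=1_{\alpha_x}$. The source and target of $\alpha_x$ are composites of $f(x)$, $g(x)$ and cells $\alpha_y$, where $y$ is an iterated source or target of $x$. The chain map $\lambda(\alpha)$ sends $(0,1)\otimes[x]$ to $[\alpha_x]$ [AM3, Appendix B].

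A functor $\Delta_2\otimes X\to C$ is a pair of composable transformations, and its restriction to the edge $\{0,2\}$ is their composite. There is a natural functor $X\otimes Y\to X\times Y$. Hence strict natural transformations are transformations, and an order-preserving map $\mu:\Delta_a\times\Delta_1\to\Delta_b$ gives a functor $\Delta_a\otimes\Delta_1\to\Delta_b$, also denoted by $\mu$.

Let $\Gamma$ be the right adjoint of $\Delta_1\otimes-$, with evaluations $\mathrm{ev}_0,\mathrm{ev}_1:\Gamma C\to C$. If $C$ is an $n$-category, so is $\Gamma C$ [AM3, Appendix A].

**2.3.** Let $v:A\to C$ be a functor and $c$ an object of $C$. A functor $X\to c\backslash A$ is a pair consisting of a functor $a:X\to A$ and a transformation from the constant functor $c$ to $va$ [AM1, Proposition 4.3]. Thus $c\backslash A=(c\backslash C)\times_CA$. We write $(U,\tau)$ for the universal pair.

The $i$-cells of $c\backslash A$ are tables, of a size depending only on $i$, of cells of $A$ and $C$ [AM1, 4.1]. This description shows that a cell $z$ is an identity if and only if $U(z)$ and $\tau_z$ are identities. In particular, slices of $n$-categories are $n$-categories. For categories, one recovers the usual slices.

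**2.4.** For a simplicial map $f:K\to L$, let $S(f)$ be the bisimplicial set
$$S(f)_{p,q}=\{(y,x)\in L_{p+1+q}\times K_q\mid y_{p+1,\dots,p+1+q}=f(x)\}.$$
Its $p$-th column is $\coprod_{c\in L_p}c\backslash K$, where $c\backslash K$ is defined by the condition $y_{0,\dots,p}=c$. Its $q$-th row is $\coprod_{x\in K_q}L/f(x)$.

**Theorem 2.5** (Ara–Maltsiniotis).

(a) *For a simplex $c$ of a simplicial set $L$, the slices $L/c$ and $c\backslash L$ are contractible. Hence the projection $S(f)\to K$ is a weak equivalence on each row.*

(b) *For a functor $A\to C$ and an object $c$ of $C$, there is a natural isomorphism $N(c\backslash A)\simeq c\backslash NA$.*

(c) *For a $p$-simplex $c$ of $NC$, the map*
$$\mathsf r:c\backslash NA\to c_p\backslash NA,\qquad \mathsf r(y,x)=(y_{p,\dots,p+1+q},x),$$
*has a section $\mathsf s$, and there is a simplicial homotopy $\mathsf h$ from $\mathsf{sr}$ to the identity. They have the form*
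$$\mathsf s(y,x)=((c,y)f_q,\,x),\qquad \mathsf h(\varphi,y,x)=(yf_\varphi,\,x),$$
*where $f_q:\mathcal O_{p+1+q}\to\mathcal O_p\amalg_{\mathcal O_0}\mathcal O_{1+q}$ and $f_\varphi:\mathcal O_{p+1+q}\to\mathcal O_{p+1+q}$ are functors independent of $A$, $C$ and $c$.*

*Proof.* See [AM1]: Lemma 2.4 and its dual, Proposition 4.6, and Section 6. ∎

## 3. Theorem A for an arbitrary basic localizer

**3.1.** Let $1\le n\le\infty$. A *basic localizer of $n\text{-Cat}$* is a class $W$ of functors between $n$-categories such that:

- **(L1)** $W$ is weakly saturated;
- **(L2)** $c\backslash C\to e$ is in $W$ for every $n$-category $C$ and every object $c$;
- **(L3)** a functor $A\to B$ over $C$ is in $W$ whenever all the functors $c\backslash A\to c\backslash B$ are.

We fix such a class, and call $X$ *aspherical* if $X\to e$ is in $W$.

**Lemma 3.2.**

(a) *If there is a transformation from a constant functor to $1_C$, then $C$ is aspherical.*

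(b) *If there is a transformation $f\Rightarrow g$, then $f\in W$ if and only if $g\in W$.*

(c) *If $ri=1$ and there is a transformation between $ir$ and the identity, in either direction, then $r$ and $i$ are in $W$.*

*Proof.* (a) The transformation defines a section $i$ of $U:c\backslash C\to C$. The functor $iU$ is in $W$ by (L2) and two out of three. So $U\in W$ by (L1).

(b) Form $Z=c\backslash\Gamma C$ with respect to $\mathrm{ev}_0$. A functor $X\to Z$ is a functor $\Delta_2\otimes X\to C$ that is constant with value $c$ on $\{0\}\otimes X$. Let $\xi:\Delta_2\otimes Z\to C$ be the universal one. Define $\mu:\Delta_2\times\Delta_1\to\Delta_2$ by $\mu(a,0)=0$ and $\mu(a,1)=a$. Then $\xi(\mu\otimes1_Z)$ defines a functor $\Delta_1\otimes Z\to Z$, which is a transformation from a constant functor to $1_Z$. So $Z$ is aspherical.

By (L2) and (L3), $\mathrm{ev}_0$ is in $W$. The two evaluations have a common section, so $\mathrm{ev}_1$ is in $W$ too. Finally, $f$ and $g$ are the composites of one functor $X\to\Gamma C$ with the two evaluations.

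(c) This follows from (b) and (L1). ∎

By (a), $W\cap\mathrm{Cat}$ is a basic localizer of $\mathrm{Cat}$, and for $n=1$ the definitions in 1.1 and 3.1 agree.

**3.3.** Let $I$ be a category and $F:I\to n\text{-Cat}$ a diagram. We use the following form of the Grothendieck construction. The objects of $\int F$ are the pairs $(i,a)$ with $a$ an object of $F(i)$, and
$$\operatorname{Hom}\big((i,a),(j,b)\big)=\coprod_{f:j\to i}\operatorname{Hom}_{F(i)}\big(a,F(f)b\big),$$
with composition $(g,y)*_0(f,x)=(fg,F(f)(y)*_0x)$. It is an $n$-category over $I^{\mathrm{op}}$, equal to $I^{\mathrm{op}}$ when $F$ is constant with value $e$.

A cocone $F\to C$ induces a functor $\int F\to C$. The formula above shows that $D\times_C\int F=\int(D\times_CF)$ for every $D\to C$. In particular,
$$c\backslash\textstyle\int F=\int(c\backslash F).\tag{3.3.1}$$

The next lemma is classical for categories [Ma].

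**Lemma 3.4.** *If $F\to F'$ is objectwise in $W$, then $\int F\to\int F'$ is in $W$.*

*Proof.* We apply (L3) over $I^{\mathrm{op}}$. The slice $i\backslash\int F$ is the Grothendieck construction of the restriction of $F$ to $I/i$. The inclusion $\iota$ of $F(i)$ into it has a retraction $r(f,b)=F(f)b$. The arrows $(f,1):(1_i,F(f)b)\to(f,b)$ form a strict natural transformation $\iota r\Rightarrow1$. So $\iota\in W$ by Lemma 3.2. Since $\iota$ is natural in $F$, the functor $i\backslash\int F\to i\backslash\int F'$ is in $W$. ∎

The following reduction by comma constructions is due to Chiche [Ch1] in dimension 2 and to Ara and Maltsiniotis [AM2, §7] in general. We check that it follows from (L1)–(L3).

**Proposition 3.5.** *Let $u:A\to B$, $v:A\to C$, $w:B\to C$ be functors and $\alpha:v\Rightarrow wu$ a transformation. Suppose that for every object $c$ of $C$, the functor*
$$c\backslash A\to c\backslash B,\qquad(a,\tau)\mapsto(ua,(\alpha*a)\tau),$$
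*is in $W$. Then $u\in W$.*

*Proof.* Let $A'=\Gamma C\times_CA$. It classifies pairs $(a,\tau)$ where $\tau$ is a transformation with target $va$ and arbitrary source. The projection $A'\to A$ has the section $a\mapsto(a,1_{va})$. Reparametrizing $\tau$ by $\max:\Delta_1\times\Delta_1\to\Delta_1$ gives a transformation from $1_{A'}$ to the resulting idempotent. So $A'\to A$ is in $W$, and likewise $B'\to B$.

The formula in the statement defines a functor $u':A'\to B'$ lifting $u$. It is a functor over $C$ with respect to $\mathrm{ev}_0$.

The slice $c\backslash A'$ classifies pairs $(a,\xi)$, where $\xi:\Delta_2\otimes X\to C$ has ends $c$ and $va$. The map $\Delta_2\to\Delta_1$ with values $(0,0,1)$ induces a functor $c\backslash A\to c\backslash A'$, and restriction to $\{0,2\}$ is a retraction of it. The inequality $(0,0,2)\le(0,1,2)$ between endomorphisms of $\Delta_2$ gives the transformation required by Lemma 3.2(c). So $c\backslash A\to c\backslash A'$ is in $W$, and likewise for $B$.

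These two functors form a commutative square with $c\backslash A\to c\backslash B$ and $c\backslash u'$. Hence $c\backslash u'\in W$. By (L3), $u'\in W$, and so $u\in W$. ∎

**Theorem 3.6.** *If $V$ is a basic localizer of $\mathrm{Cat}$, then $V_n=N^{-1}(V_{\mathbf\Delta})$ is a basic localizer of $n\text{-Cat}$, and $V_n\cap\mathrm{Cat}=V$.*

*Proof.* The last equality was noted in 1.3. Axiom (L1) is clear, and (L2) follows from Theorem 2.5(a) and (b).

By Lemma 3.4 for discrete $I$, the class $V_{\mathbf\Delta}$ is stable under sums. It also satisfies the bisimplicial lemma: a map that is in $V_{\mathbf\Delta}$ on each column is in $V_{\mathbf\Delta}$ on the diagonal. Indeed, for a bisimplicial set $K$, the category $(\mathbf\Delta\times\mathbf\Delta)/K$ is the Grothendieck construction of $p\mapsto\mathbf\Delta/K_{p,\bullet}$, so Lemma 3.4 applies to it. The functor $\mathbf\Delta/\mathrm{Diag}\,K\to(\mathbf\Delta\times\mathbf\Delta)/K$ is a Thomason equivalence, since its slices $\mathbf\Delta/(\Delta_p\times\Delta_q)$ are weakly contractible.

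Now let $u:A\to B$ satisfy the hypothesis of (L3), with structure functors $v$ and $w$. By Theorem 2.5(b) and (c), the map $c\backslash NA\to c\backslash NB$ is in $V_{\mathbf\Delta}$ for every simplex $c$ of $NC$. So the diagonal of $S(Nv)\to S(Nw)$ is in $V_{\mathbf\Delta}$. By Theorem 2.5(a), so is $Nu$. ∎

Together with Proposition 3.5, this proves Theorem I.

## 4. The classification theorem

**Theorem 4.1.** *Let $W$ be a basic localizer of $n\text{-Cat}$ and let $V=W\cap\mathrm{Cat}$. If $n$ is finite, then $W=V_n$. If $n=\infty$, the following are equivalent:*

(a) *$W=V_\infty$;*

(b) *$W$ is stable under filtered colimits;*

(c) *$W$ is stable under colimits of sequences;*

(d) *$W$ contains the Thomason equivalences.*

With Theorems 1.2 and 3.6, this gives Theorem II. The proof occupies the rest of the section.

**4.2.** There is a transformation from $1_{\mathcal O_p}$ to the constant functor $p$, whose component at $p$ is an identity [AM2, §5]. Here is a direct construction.

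For $p>0$, let $g$ be the endomorphism of $\mathsf c\Delta_p$ induced by $k\mapsto\max(k,1)$. Put $H(0,i_1,\dots,i_q)=(0,1,i_1,\dots,i_q)$, where a tuple with a repetition is zero, and let $H$ vanish on the other basis elements. Then $H$ is positive and $\partial H+H\partial=g-1$. So $H$ defines a transformation $1\Rightarrow\nu(g)$. Repeat this on the faces $\{1,\dots,p\}$, $\{2,\dots,p\}$, and so on, and compose.

Let $T_p$ be the image of $\mathcal O_p$ under the left adjoint of the inclusion $n\text{-Cat}\subset\infty\text{-Cat}$. Since $\Gamma T_p$ is an $n$-category, the functor $\mathcal O_p\to\Gamma\mathcal O_p\to\Gamma T_p$ factors through $T_p$. We obtain a transformation $\beta:1_{T_p}\Rightarrow p$ whose component at $p$ is an identity. By Lemma 3.2, $T_p$ is aspherical for every basic localizer. In particular, it is weakly contractible.

**4.3.** For an $n$-category $X$, let $J(X)$ be the following category. Its objects are the pairs $(p,x:T_p\to X)$. Its morphisms are *all* the functors $T_p\to T_{p'}$ over $X$, not only those induced by simplicial operators.

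The slice of $\mathbf\Delta/NX\to J(X)$ over $(p,x)$ is $\mathbf\Delta/NT_p$, which is weakly contractible. So this functor is a Thomason equivalence. (This way of comparing nerves comes from Grothendieck's asphericity structures; see [AM4, §4].)

Let $E(X)$ be the Grothendieck construction of the diagram $(p,x)\mapsto T_p$ on $J(X)$. There are natural functors
$$J(X)^{\mathrm{op}}\xleftarrow{\ \pi_X\ }E(X)\xrightarrow{\ \varepsilon_X\ }X,$$
and $\pi_X\in W$ by Lemma 3.4. Therefore, for every functor $u$,
$$E(u)\in W\iff u\in V_n.\tag{4.3.1}$$

Call $X$ *resolved* if $\varepsilon_X\in W$. By (4.3.1), a functor between resolved $n$-categories is in $W$ if and only if it is in $V_n$. The empty $n$-category is resolved. So is $e$, because $J(e)$ is weakly contractible.

**Proposition 4.4.** *Let $C$ be an $n$-category. Suppose that for all objects $c,c'$, the fibre of $c\backslash C\to C$ over $c'$ is resolved. Then $C$ is resolved.*

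*Proof.* Fix an object $c$. We first show that $Z=c\backslash T_p$ is resolved for every $x:T_p\to C$.

Let $j:\Phi\to Z$ be the inclusion of the fibre over $p$, which is resolved by hypothesis. The composable transformations $\tau:c\Rightarrow xU$ and $x\beta(1\otimes U)$ define a functor $\xi:\Delta_2\otimes Z\to C$. Define $\mu:\Delta_1\times\Delta_1\to\Delta_2$ by $\mu(0,i)=0$ and $\mu(1,i)=1+i$. By 2.3, the pair
$$\big(\beta(1\otimes U),\ \xi(\mu\otimes1_Z)\big)$$
is a functor $\Delta_1\otimes Z\to Z$. It is a transformation from $1_Z$ to a functor of the form $j\rho$. We have $\rho j=1$, since the component of $\beta$ at $p$ is an identity.

By Lemma 3.2(c), $j$ belongs to every basic localizer, and in particular to $W$ and to $V_n$. So $E(j)\in W$ by (4.3.1). The equality $\varepsilon_ZE(j)=j\varepsilon_\Phi$ now shows that $Z$ is resolved.

By (3.3.1) and Lemma 3.4, both functors in the diagram
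$$c\backslash E(C)=\int_{(p,x)}c\backslash T_p\ \longleftarrow\ \int_{(p,x)}E(c\backslash T_p)\ \longrightarrow\ \int_{(p,x)}J(c\backslash T_p)^{\mathrm{op}}$$
are in $W$, where $(p,x)$ runs over $J(C)$. The last term is a category; let $K$ be its opposite.

Since $c\backslash T_p=(c\backslash C)\times_CT_p$, an object of $K$ is a triple
$$z:T_q\to c\backslash C,\qquad x:T_p\to C,\qquad k:T_q\to T_p,\qquad\text{with }xk=Uz.$$
Morphisms are compatible pairs of morphisms of $J(c\backslash C)$ and $J(C)$. The projection $K\to J(c\backslash C)$ has the left adjoint $z\mapsto(z,Uz,1)$. This is where we need $J(C)$ to contain every functor $k$.

Hence $K$ has the homotopy type of $N(c\backslash C)$, and is weakly contractible. By Theorem 1.2, $K^{\mathrm{op}}$ is aspherical, and therefore so is $c\backslash E(C)$. Axioms (L2) and (L3) give $\varepsilon_C\in W$. ∎

*Proof of Theorem 4.1.* If $C$ is a set, the fibres in Proposition 4.4 are empty or terminal. If $C$ is a $k$-category with $1\le k<\infty$, they are $(k-1)$-categories, by the criterion for identities in 2.3. By induction, every finite-dimensional object is resolved. This proves the theorem for finite $n$.

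Let $n=\infty$. Condition (a) implies (b), since $V$ is stable under filtered colimits and $\mathbf\Delta/N(-)$ preserves them. Clearly (b) implies (c).

Assume (c). Let $X_{\le k}\subset X$ be the sub-∞-category generated by the cells of dimension at most $k$. Every functor $\mathcal O_p\to X$ factors through $X_{\le p}$, so $\varepsilon_X$ is the colimit of the functors $\varepsilon_{X_{\le k}}$. Hence every $X$ is resolved, which gives (a).

Applied to the class of Thomason equivalences, this argument shows that *$\varepsilon_X$ is always a Thomason equivalence*. So (d) implies (a). The converse follows from Theorem 1.2. ∎

**Remark 4.5.** The natural zigzag of 4.3 also shows that $\mathrm{Cat}[V^{-1}]\to n\text{-Cat}[V_n^{-1}]$ is an equivalence, for all $V$ and all $1\le n\le\infty$. For Thomason equivalences this is Gagna's theorem [Ga], and for $n=2$ it is Chiche's [Ch2].

## 5. Finite cycle-free ∞-categories

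We need a class of finite ∞-categories that is stable under both cones and slices.

**5.1.** A cell is *proper* if it is not an identity; objects are proper. An ∞-category $P$ is *finite* if it has finitely many proper cells. It is *cycle-free* if, for every $i\ge1$, no nonempty sum $[x_1]+\dots+[x_r]$ of classes of proper $i$-cells has zero differential in $\lambda(P)$. Let $\mathcal F$ be the full subcategory of finite cycle-free ∞-categories. It is essentially small, and we treat it as small.

A set $G$ of cells *generates* $P$ if every $i$-cell is a composite of (iterated identities of) members of $G$ of dimension at most $i$. For this, two conditions suffice: the source and target of each member of $G$ are such composites, and no smaller sub-∞-category contains $G$. Indeed, the first condition implies that these composites form a sub-∞-category.

**Lemma 5.2.** *Let $G$ be a finite set generating $P$. Suppose that no nonempty sum of classes of members of $G$ of the same positive dimension has zero differential. Then $P\in\mathcal F$.*

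*Proof.* For $i\geq1$, any expression of a proper $i$-cell involves an $i$-dimensional generator. So its class is a nonempty sum of classes of such generators, and $P$ is cycle-free.

It is finite-dimensional and has finitely many objects. Suppose that it has finitely many cells in dimensions less than $i$. Let $M_0$ be the set of $i$-dimensional generators. For $0<l<i$, put
$$M_l=\{a*_{l-1}x*_{l-1}b\mid x\in M_{l-1},\ a\text{ and }b\text{ are }l\text{-cells}\}.$$
These sets are finite. By the exchange law and induction on $l$, the set $M_l$ is stable under $*_{j-1}$-composition with $j$-cells, for $j\le l$.

Let $Y$ consist of the identity $i$-cells and the $*_{i-1}$-composites of members of $M_{i-1}$. It is stable under the same operations for $j<i$, and under $*_{i-1}$. The formula
$$x*_jy=(x*_jt_{j+1}(y))*_{j+1}(s_{j+1}(x)*_jy)\qquad(j<i-1)$$
shows, by descending induction on $j$, that $Y$ is stable under all compositions. So $Y$ contains every $i$-cell.

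Consider the finite graph whose vertices are the $(i-1)$-cells and whose edges are the members of $M_{i-1}$. Each edge has the class of a generator, so by hypothesis there is no directed cycle. The graph therefore has finitely many paths, and $Y$ is finite. ∎

The *cone* on $P$ is obtained from $\Delta_1\otimes P$ by collapsing $\{0\}\otimes P$ to an object, its *apex*. Functors from the cone to $C$ that send the apex to $c$ correspond to functors $P\to c\backslash C$.

**Proposition 5.3.** *The category $\mathcal F$ contains the orientals and is stable under:*

(a) *sub-∞-categories, finite sums, finite products and dualities;*

(b) *gluing two ∞-categories along an object;*

(c) *cylinders $\Delta_1\otimes P$ and cones;*

(d) *slices $r\backslash R$.*

*Proof.* (a) This is immediate. For products, note that a cell is an identity if both its projections are.

(b) The glued ∞-category is generated by the proper cells of the two pieces. It retracts onto each piece by collapsing the other. Applying the two retractions verifies the hypothesis of Lemma 5.2.

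(c) Let $\alpha$ be the universal transformation with values in $\Delta_1\otimes P$. Let $G$ consist of the cells $\alpha_x$ and the two copies of $x$, for $x$ a proper cell of $P$. A sub-∞-category containing $G$ receives $\alpha$, so it is the whole cylinder. By 2.2, $G$ generates.

A sum of classes of $i$-dimensional generators has the form $(0)\otimes a+(1)\otimes a'+(0,1)\otimes b$, where $a,a',b$ are sums of classes of proper cells of $P$. Its differential is
$$(0)\otimes(\partial a-b)+(1)\otimes(\partial a'+b)-(0,1)\otimes\partial b.$$
Suppose this vanishes. Then $b=-\partial a'$. So $\partial b=0$ if $i\ge2$, and $b$ has augmentation zero if $i=1$. In both cases the sum $b$ is empty. Then $\partial a=\partial a'=0$, so $a$ and $a'$ are empty too. Lemma 5.2 applies.

For the cone, $(0)\otimes\lambda(P)$ is replaced by $\mathbb Z$ in degree zero. The same argument applies, without $a$.

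(d) By 2.3, $r\backslash R$ is finite. Let $\zeta=\sum[z_k]$ be a sum of classes of $i$-cells with $i\ge1$ and $\partial\zeta=0$. Applying $\lambda(U)$ shows that the cells $U(z_k)$ are identities. It follows that
$$\partial\sum[\tau_{z_k}]=\lambda(\tau)\big((1)\otimes\zeta-(0)\otimes\zeta\big)=0.$$
So the cells $\tau_{z_k}$ are identities. By 2.3, the $z_k$ are identities.

Finally, Theorem 2.5(b) and the Yoneda lemma identify $\mathcal O_{1+p}$ with the cone on $\mathcal O_p$. So the orientals lie in $\mathcal F$ by induction. ∎

## 6. Homology at infinity

**6.1.** Let $0\le m\le\infty$. Two functors $X\to C$ are *$m$-close* if they agree on cells of dimension at most $m$. This relation is preserved by composition on either side. We use two further facts.

- **(C1)** If two $m$-close functors each factor through an $m$-category, they are equal. Indeed, both send a higher cell to an iterated identity on the image of its $m$-source.
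- **(C2)** Two simplices of $NC$ are $m$-close if and only if they have the same faces of dimension at most $m$. This holds because orientals are generated by their atoms.

**6.2.** A *probe* of $C$ is a functor $P\to C$ with $P\in\mathcal F$; we denote it simply by $P$. Write $P\le P'$ if $P$ factors through $P'$. This preorder is directed. If $u:C\to C'$ is a functor, $uP$ denotes the composite probe.

Let $C_P^m\subset NC$ be the simplicial subset of simplices that are $m$-close to a simplex factoring through $P$. It increases with $P$ and decreases with $m$. It has the following properties.

- It is stable under precomposition with arbitrary functors between orientals.
- It agrees with $C_P^\infty$ in degrees at most $m$.
- The subset $C_P^\infty$ is the image of $NP$, and is finite in each degree.
- The union of the subsets $C_P^\infty$ is $NC$.

**6.3.** Let $\Lambda$ be a directed preordered set. A *system* $M$ consists of chain complexes $M(\ell,m)$, for $\ell\in\Lambda$ and $m\in\mathbb N$, with compatible transition maps $M(\ell,m)\to M(\ell',m')$ for $\ell\le\ell'$ and $m\ge m'$. Put
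$$\mathsf G(M)=\varinjlim_{\ell,\,k}\ \prod_{d\ge k}M_d(\ell,d-k),\qquad(\partial z)_d=\partial(z_{d+1}).$$
When $k$ increases, the first components are forgotten. Thus $\mathsf G(M)$ is an ungraded abelian group with a differential.

The functor $\mathsf G$ is exact, and is compatible with mapping cones and with chain homotopies of systems. It is unchanged by cofinal reindexing. For each $\ell$, only the complexes $M(\ell,m)$ with $m$ large matter.

Call $M$ *negligible* if $\mathsf G(M)$ has zero homology. Unwinding the definition gives the following criterion.

> **(N)** For all $\ell,k$ and every sequence of $d$-cycles $z_d$ of $M(\ell,d-k)$, there are $\ell'\ge\ell$ and $k'\ge k$ such that $z_d$ is a boundary in $M(\ell',d-k')$ for all large $d$.

An extension of negligible systems is negligible, and a system of acyclic complexes is negligible. Hence termwise quasi-isomorphisms of systems induce isomorphisms on the homology of $\mathsf G$.

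**6.4.** Write $\mathbb Z[K]$ for the unnormalized chain complex of a simplicial set, and $\mathbb Z[K,L]$ for the relative complex. The *homology at infinity* $\mathsf H(C)$ is the homology of $\mathsf G$ applied to the system
$$(P,m)\longmapsto\mathbb Z[C_P^m,C_P^\infty].$$
It is functorial in $C$.

Let $\Pi=\nu(K)$, where $K_d=\mathbb Z$ for all $d\ge0$, the differential is zero, the augmentation is the identity, and all chains are positive. This is the strict ∞-groupoid $\prod_{d\ge1}K(\mathbb Z,d)$.

**Proposition 6.5.** *If $C$ is finite-dimensional, then $\mathsf H(C)=0$. On the other hand, $\mathsf H(\Pi)\ne0$.*

*Proof.* For $m\ge\dim C$, we have $C_P^m=C_P^\infty$ by (C1). This proves the first assertion.

A $d$-simplex $\sigma$ of $N\Pi$ is a chain map $\mathsf c\Delta_d\to K$ with value $1$ on vertices. Put $\omega(\sigma)=\sigma(0,\dots,d)\in\mathbb Z$. The cochain $\omega$ vanishes on boundaries, because $K$ has zero differential. It vanishes on the $d$-simplices of $\Pi_P^\infty$ for $d>\dim P$, because $\lambda(P)_d=0$. So it induces a homomorphism
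$$\mathsf H(\Pi)\longrightarrow\prod_d\mathbb Z\Big/\bigoplus_d\mathbb Z.$$

For $d\ge1$, let $\sigma_d$ have value $1$ on the vertices and on $(0,\dots,d)$, and value $0$ on the other basis elements. Its proper faces are constant. So it is a $d$-cycle of $\mathbb Z[\Pi_e^{d-1},\Pi_e^\infty]$. Since $\omega(\sigma_d)=1$ for all $d$, the class of $(\sigma_d)$ is nonzero. ∎

**6.6.** Let $v:A\to C$ be a functor. Consider the pairs $\ell=(P,R)$ of probes of $A$ and $C$ such that $vP\le R$. For a simplex $c$ of $C_R^m$, let $c\backslash A_\ell^m$ be the simplicial slice of the map $A_P^m\to C_R^m$. Explicitly,
$$c\backslash A_\ell^m=\{(y,x)\in c\backslash NA\mid y\in C_R^m,\ x\in A_P^m\}.$$
For a given object $c$, the pairs such that $c$ is in the image of $R$ are cofinal.

**Proposition 6.7.** *For an object $c$ of $C$, the group $\mathsf H(c\backslash A)$ is the homology of $\mathsf G$ applied to the system $(\ell,m)\mapsto\mathbb Z[c\backslash A_\ell^m,\,c\backslash A_\ell^\infty]$. This identification is natural in $A$ over $C$.*

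*Proof.* Both differential groups are subquotients of $\prod_d\mathbb Z[c\backslash NA]_d\big/\bigoplus_d\mathbb Z[c\backslash NA]_d$. The following two statements show that they are the same subquotient.

*For each probe $Z$ of $c\backslash A$, there is $\ell$ such that $(c\backslash A)_Z^m\subset c\backslash A_\ell^m$ for all $m\le\infty$.*

Take $P=UZ$. Let $R$ be the cone on $Z$, with apex $o$ and with its induced functor to $C$. The functor $Z\to c\backslash C$ factors through $o\backslash R$. By the naturality in Theorem 2.5(b), if a simplex $(y',x')$ of $N(c\backslash A)$ factors through $Z$, then $y'$ factors through $R$ and $x'$ through $P$. If $(y,x)$ is $m$-close to $(y',x')$, then by (C2) $y$ is $m$-close to $y'$ and $x$ is $m$-close to $x'$.

*For each $\ell$, there is a probe $Z$ such that $c\backslash A_\ell^{m+1}\subset(c\backslash A)_Z^m$ whenever $\max(\dim P,\dim R)\le m\le\infty$.*

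Take
$$Z=\coprod_{r\mapsto c}(r\backslash R)\times_CP,$$
where $r$ runs over the objects of $R$ above $c$. It lies in $\mathcal F$ by Proposition 5.3. Given $(y,x)$ in $c\backslash A_\ell^{m+1}$, choose simplices $\hat y$ of $NR$ and $\hat x$ of $NP$ whose images are $(m+1)$-close to $y$ and $x$. The images in $NC$ of $\hat y_{1,\dots,1+q}$ and $\hat x$ are $m$-close, hence equal by (C1). So $(\hat y,\hat x)$ is a simplex of $NZ$. By (C2), its image is $m$-close to $(y,x)$. ∎

## 7. Theorem A for homology at infinity

Let $W^\sharp$ be the class of Thomason equivalences $u$ such that $\mathsf H(u)$ is an isomorphism.

**Theorem 7.1.** *The class $W^\sharp$ is a basic localizer of $\infty\text{-Cat}$. It does not contain the Thomason equivalence $\varepsilon_\Pi:E(\Pi)\to\Pi$.*

**7.2.** Axiom (L1) is clear. For (L2), apply Proposition 6.7 with $v=1_C$, using the cofinal pairs $(R,R)$. The slices of $C_R^m$ under $c$ are contractible for all $m\le\infty$, by Theorem 2.5(a). So $\mathsf H(c\backslash C)=0=\mathsf H(e)$.

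We turn to (L3). Let $u:A\to B$ and $w:B\to C$ be functors such that $c\backslash u\in W^\sharp$ for all objects $c$. By Theorem 3.6, $u$ is a Thomason equivalence. We must show that $\mathsf H(u)$ is an isomorphism.

A *level* is a triple $\ell=(P,Q,R)$ of probes of $A,B,C$ such that $uP\le Q$ and $wQ\le R$. Levels form a directed set. It projects cofinally to the probes of $A$, to those of $B$, and to the pairs of 6.6. For a simplex $c$ of $C_R^m$, let $D(c;\ell,m)$ be the mapping cone of
$$\mathbb Z[c\backslash A_\ell^m]\longrightarrow\mathbb Z[c\backslash B_\ell^m].$$
If $c\in C_R^\infty$, put $\overline D(c;\ell,m)=D(c;\ell,m)/D(c;\ell,\infty)$.

For every *object* $c$, the hypothesis gives two facts.

- **(H1)** The complex $\varinjlim_\ell D(c;\ell,\infty)$ is acyclic, since $c\backslash u$ is a Thomason equivalence.
- **(H2)** The system $\overline D(c;-,-)$ is negligible, by Proposition 6.7.

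**Lemma 7.3.** *For every level $\ell$, there is a level $\ell^+\ge\ell$ such that the following holds for all $m\le\infty$, all $p$, and all $p$-simplices $c$ of $C_R^m$.*

(a) *The maps of Theorem 2.5(c) restrict to maps*
$$\mathsf r:c\backslash A_\ell^m\to c_p\backslash A_\ell^m,\qquad \mathsf s:c_p\backslash A_\ell^m\to c\backslash A_{\ell^+}^m,\qquad\mathsf h:\Delta_1\times c\backslash A_\ell^m\to c\backslash A_\ell^m.$$

(b) *If $c\in C_R^\infty$ and $m\ge\dim R$, then $\mathbb Z[c\backslash A_\ell^m,\,c\backslash A_\ell^\infty]$ has no homology in degrees less than $m$.*

*The same holds for $B$.*

*Proof.* (a) The maps $\mathsf r$ and $\mathsf h$ precompose $y$ with functors between orientals, so they restrict as stated.

For each pair of objects $r,r'$ of $R$ with the same image in $C$, glue two copies of $R$ along $r$ and $r'$. Let $R^+$ be the sum of these ∞-categories. It is a probe of $C$. Put $\ell^+=(P,Q,R^+)$.

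Let $(y,x)\in c_p\backslash A_\ell^m$. Choose simplices $\hat c,\hat y$ of $NR$ whose images are $m$-close to $c,y$. The objects $\hat c_p$ and $\hat y_0$ have the same image. So $(\hat c,\hat y)$ defines a functor $\mathcal O_p\amalg_{\mathcal O_0}\mathcal O_{1+q}\to R^+$. Its composite to $C$ is $m$-close to $(c,y)$, since the source is generated by the cells of the two orientals. Hence $(c,y)f_q\in C_{R^+}^m$.

(b) By (a), $\mathsf{sr}$ is homotopic to the identity as an endomorphism of the pair. It suffices to show that it sends a $q$-simplex $(y,x)$ with $q<m$ into $c\backslash A_\ell^\infty$.

We have $x\in A_P^\infty$. Choose $y'\in C_R^\infty$ that is $m$-close to $y$. By (C1), $y$ and $y'$ agree on the face $\{0,\dots,p\}$, since both restrictions factor through $R$. They also agree on the face $\{p,\dots,p+1+q\}$, whose dimension is at most $m$. The first component of $\mathsf{sr}(y,x)$ is therefore $(y'_{0,\dots,p},y'_{p,\dots,p+1+q})f_q$, which factors through $R$. ∎

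The maps $\mathsf r,\mathsf s,\mathsf h$ commute with $u$, since they act only on $y$. We deduce the following, for $\ell\le\ell'$ and $m\ge m'$.

> **(F)** Up to chain homotopy, the transition map $D(c;\ell,m)\to D(c;(\ell')^+,m')$ factors through the transition map $D(c_p;\ell,m)\to D(c_p;\ell',m')$. If $c\in C_R^\infty$, the same holds for $\overline D$.

**7.4.** Consider the map of double chain complexes induced by
$$S(A_P^m\to C_R^m)\longrightarrow S(B_Q^m\to C_R^m).$$
Let $L(\ell,m)$ be its columnwise mapping cone. The $p$-th column of $L(\ell,m)$ is the direct sum of the complexes $D(c;\ell,m)$, over the $p$-simplices $c$ of $C_R^m$.

Put $M(\ell,m)=L(\ell,m)/L(\ell,\infty)$. We regard double complexes as systems through their total complexes. By Theorem 2.5(a), $M(\ell,m)$ maps by a natural quasi-isomorphism to the mapping cone of
$$\mathbb Z[A_P^m,A_P^\infty]\longrightarrow\mathbb Z[B_Q^m,B_Q^\infty].$$
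So it suffices to prove that $M$ is negligible.

Distinguishing whether $c$ lies in $C_R^\infty$ gives an exact sequence of systems $0\to M'\to M\to M''\to0$, with columns
$$M'_{p,\bullet}(\ell,m)=\bigoplus_{c\in(C_R^\infty)_p}\overline D(c;\ell,m),\qquad M''_{p,\bullet}(\ell,m)=\bigoplus_{c\in(C_R^m)_p\smallsetminus(C_R^\infty)_p}D(c;\ell,m).$$

We verify (N) for both. In a total cycle, the component in the highest nonzero column is a cycle of that column. If it is a boundary in that column, subtracting a total boundary removes it. Removing a component may require raising the level, so the number of such steps must be bounded independently of $d$.

**7.5.** *The system $M''$ is negligible.* Fix $\ell$ and $k$, and let $m\ge k$.

For a vertex $a$ of $C_R^\infty$, the complexes $D(a;\ell,m)$ and $D(a;\ell,\infty)$ agree in degrees less than $k$, and are finitely generated there. There are finitely many such vertices. By (H1), there is a level $\ell'$, independent of $a$ and $m$, such that every cycle of degree less than $k$ in $D(a;\ell,m)$ is a boundary in $D(a;\ell',m)$. By (F), the map
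$$M''(\ell,m)\longrightarrow M''((\ell')^+,m)$$
is zero on the homology of every column in degrees less than $k$.

Now take $m=d-k$ with $d\ge2k$. The columns of $M''(\ell,m)$ with $p\le m$ vanish, at every level. So a total $d$-cycle has components only in the $k$ columns $d-k<p\le d$, and these components have degree less than $k$. After $k$ of the level increases above, it is a boundary. These increases do not depend on $d$, which proves (N).

**7.6.** *The system $M'$ is negligible.* Let $z_d$ be a sequence of total $d$-cycles of $M'(\ell,d-k)$.

For $d-k\ge\dim R$, Lemma 7.3(b) shows that the columns have no homology in degrees less than $d-k$. So we can remove all the components in columns $p>k$ *without raising the level*.

We may thus suppose that the $z_d$ lie in the columns of index at most $p$, where $p\le k$ is independent of $d$. The component of $z_d$ in column $p$ is a family of $(d-p)$-cycles $z_{d,c}$ of $\overline D(c;\ell,d-k)$. It is indexed by the finite set $(C_R^\infty)_p$.

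By (H2) and (F), for each $c$ there are $\ell'$ and $k'$ such that $z_{d,c}$ is a boundary in $\overline D(c;\ell',d-k')$ for all large $d$. By finiteness, one choice works for all $c$. In $M'(\ell',d-k')$, the cycles $z_d$ are then homologous, for large $d$, to cycles lying in the columns of index at most $p-1$. After $p+1$ such steps they are boundaries. This proves (N), and completes the proof of (L3).

**7.7.** Since $W^\sharp$ is a basic localizer, it contains $\pi_\Pi$, by 4.3. Proposition 6.5 gives
$$\mathsf H(E(\Pi))\simeq\mathsf H(J(\Pi)^{\mathrm{op}})=0,\qquad\mathsf H(\Pi)\ne0.$$
So $\varepsilon_\Pi\notin W^\sharp$. We saw in the proof of Theorem 4.1 that $\varepsilon_\Pi$ is a Thomason equivalence. This proves Theorem 7.1. ∎

## 8. Dualities and equivalences

**8.1.** Let $\Theta\subset\infty\text{-Cat}$ be Joyal's cell category and $N_\Theta$ the cellular nerve. We use the following known results.

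- The category $\Theta/N_\Theta C$ has the homotopy type of $NC$. Thomason equivalences are stable under the *dualities*, which reverse the cells in a given set of dimensions [AM4].
- The category $\Theta$, the union of the categories $\Theta_n$, is an elegant Reedy category [BR]. So every simplicial presheaf on $\Theta$ is Reedy cofibrant. A cellular set is finitely generated if and only if it has finitely many nondegenerate cells. We then call it *finite*; its subobjects are finite too.
- The equivalences of strict ∞-categories are the weak equivalences of the folk model structure. In that structure all objects are fibrant, and freely attaching a cell is a cofibration [LMW]. The structure is monoidal for $\otimes$ [AL].

The objects of $\Theta$ are cofibrant for the folk structure. They are built from $e$ by suspensions and by gluings along objects. Suspension shifts $\lambda$ by one degree and preserves $\mathcal F$, so $\Theta\subset\mathcal F$.

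Let $\mathcal S\subset\mathcal F$ be the full subcategory of weakly contractible objects. It contains $\Theta$ and the orientals, and is stable under dualities. It is also stable under $\Delta_1\otimes-$: use Proposition 5.3, and apply Lemma 3.2(c) to the transformation given by $\min:\Delta_1\times\Delta_1\to\Delta_1$.

For a presheaf $X$ on $\mathcal S$, the functors between categories of elements
$$\mathbf\Delta/X\longrightarrow\mathcal S/X\longleftarrow\Theta/X\tag{8.1.1}$$
are Thomason equivalences. Indeed, their slices are the weakly contractible categories $\mathbf\Delta/NS$ and $\Theta/N_\Theta S$, for $S\in\mathcal S$.

**8.2.** Let $f:Y\to B$ be a functor and $P$ a probe of $Y$. Define a presheaf $(Y/B)_P^m$ on $\mathcal S$ as follows. Its value at $S$ is the set of pairs $(y,\sigma)$, where $y:S\to Y$ factors through $P$ and $\sigma:S\to B$ is $m$-close to $fy$.

Restricting to orientals and proceeding as in 6.4 defines a group $\mathsf H(Y/B)$. By (8.1.1), we may also compute it from the chains on the categories of elements over $\mathcal S$, or over $\Theta$.

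If $f=1_B$ and $m\ge\dim P$, then $y$ is determined by $\sigma$, by (C1). So $\mathsf H(B/B)=\mathsf H(B)$.

A duality $D$ preserves $\mathcal S$, probes and closeness. Computing over $\mathcal S$ gives a natural isomorphism $\mathsf H(DB)\simeq\mathsf H(B)$. Hence *$W^\sharp$ is stable under dualities*.

**Lemma 8.3.** *Let $g_0,g_1:Y\to Y'$ be functors over $B$. Let $\alpha:g_0\Rightarrow g_1$ be a transformation whose composite to $B$ is an identity transformation. Then $g_0$ and $g_1$ induce the same map $\mathsf H(Y/B)\to\mathsf H(Y'/B)$.*

*Proof.* For a probe $P$ of $Y$, regard $\Delta_1\otimes P$ as a probe of $Y'$ through $\alpha$. The formula
$$(S,y,\sigma)\longmapsto(\Delta_1\otimes S,\ \alpha(1\otimes y),\ \sigma\circ\mathrm{pr})$$
defines a functor from $\mathcal S/(Y/B)_P^m$ to $\mathcal S/(Y'/B)^m_{\Delta_1\otimes P}$. The two ends of the cylinder give natural transformations to it from the functors induced by $g_0$ and $g_1$. These are compatible with changes of $P$ and of $m\le\infty$, so they give a chain homotopy of systems. ∎

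**Lemma 8.4.** *Let $Y_\bullet$ be a simplicial object in ∞-categories over $B$. Suppose that:*

(a) *the degeneracies $Y_0\to Y_k$ induce isomorphisms on $\mathsf H(-/B)$;*

(b) *for every $\theta\in\Theta$ and every $b:\theta\to B$, the simplicial set of lifts of $b$ to $Y_\bullet$ is weakly contractible.*

*Then $\mathsf H(Y_0/B)\to\mathsf H(B)$ is an isomorphism.*

*Proof.* We first show that $N_\Theta P$ is finite for $P\in\mathcal F$. We use only that $P$ is finite and has no directed cycle of proper cells in any dimension. This property passes to hom ∞-categories and forces $\operatorname{Hom}_P(a,a)=e$. We argue by induction on $\dim P$, the case of sets being clear.

A functor $\Delta_k\wr(\theta_1,\dots,\theta_k)\to P$ consists of objects $a_0,\dots,a_k$ and functors $\theta_i\to\operatorname{Hom}_P(a_{i-1},a_i)$. It factors through the object obtained by collapsing the indices with $a_{i-1}=a_i$. The remaining $a_i$ are distinct, so their number is bounded. By induction, each functor from $\theta_i$ factors through one of finitely many cells of the cellular nerves of the homs. So $N_\Theta P$ is finitely generated.

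Now let $X$ be a cellular set over $N_\Theta B$. Let $X^m$ be the cellular set of pairs $(x,\sigma)$, where $\sigma$ is $m$-close to the image of $x$. Let $\mathsf G_B(X)$ be $\mathsf G$ applied to the system
$$(F,m)\longmapsto\mathbb Z[N(\Theta/F^m),N(\Theta/F)],$$
where $F$ runs over the finite subobjects of $X$. The finite subobjects of $N_\Theta Y$ are exactly the images of probes. So $\mathsf G_B(N_\Theta Y)$ computes $\mathsf H(Y/B)$.

The functor $\mathsf G_B$ preserves monomorphisms, sums and increasing unions. It also preserves pushouts along monomorphisms. For finite objects, this follows from the same property of $F\mapsto N(\Theta/F^m)$ and from the exactness of $\mathsf G$. The general case follows by taking directed unions.

For a simplicial object $X_\bullet$ in cellular sets over $N_\Theta B$, let $\mathsf K(X_\bullet)=\bigoplus_k\mathsf G_B(X_k)$, with the total differential. For a cellular set $X$ and a simplicial set $L$, we have
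$$\mathsf K(X\times L)=\mathbb Z[L]\otimes\mathsf G_B(X).$$
So $\mathsf K$ sends $X\times\Lambda\to X\times\Delta_k$ to an injective quasi-isomorphism, for every horn $\Lambda\subset\Delta_k$. By preservation of pushouts and two out of three, it does the same for the generating Reedy trivial cofibrations
$$(\partial\theta\times\Delta_k)\cup(\theta\times\Lambda)\longrightarrow\theta\times\Delta_k$$
over $N_\Theta B$. Taking pushouts, transfinite composites and retracts, we see that $\mathsf K$ sends all trivial cofibrations to quasi-isomorphisms. By Ken Brown's lemma, it sends all objectwise weak equivalences to quasi-isomorphisms.

Finally, apply $\mathsf K$ to $N_\Theta Y_0\to N_\Theta Y_\bullet\to N_\Theta B$, where the two ends are constant simplicial objects. The first map gives a quasi-isomorphism by (a), using the filtration by $k$. The second gives one by (b). ∎

**Proposition 8.5.** *Every equivalence of strict ∞-categories is in $W^\sharp$.*

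*Proof.* All objects are fibrant, so an equivalence is the composite of a section of a trivial fibration with a trivial fibration. It is therefore enough to treat a trivial fibration $u:A\to B$.

Let $\partial\mathcal O_q$ be the colimit of the proper faces of $\mathcal O_q$. The functor $\partial\mathcal O_q\to\mathcal O_q$ freely attaches the top atom, so it is a cofibration. Hence $Nu$ is a trivial Kan fibration, and $u$ is a Thomason equivalence.

The simplicial map $(A/A)_P^m\to(A/B)_P^m$ is also a trivial Kan fibration. To see this, consider a $q$-simplex $(y,\sigma)$ of the target, with a given lift of its boundary. If $q\le m$, the required lift is $(y,y)$. If $q>m$, lift $\sigma$ along $Nu$ with the given boundary; this lift is $m$-close to $y$ by (C2). Hence $\mathsf H(A)\simeq\mathsf H(A/B)$.

It remains to show that $\mathsf H(A/B)\to\mathsf H(B)$ is an isomorphism. Let $Y_k$ represent the functor
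$$X\longmapsto\{(a:\mathcal O_k\otimes X\to A,\ b:X\to B)\mid ua=b\circ\mathrm{pr}\}.$$
This defines a simplicial object over $B$, with $Y_0=A$. We check the hypotheses of Lemma 8.4.

Since $\partial\mathcal O_k\otimes\theta\to\mathcal O_k\otimes\theta$ is a cofibration, the simplicial sets in (b) are contractible Kan complexes.

For (a), evaluation at the vertex $k$ is a retraction of $Y_0\to Y_k$. Define a positive chain map $\mathsf c\Delta_k\otimes\mathsf c\Delta_1\to\mathsf c\Delta_k$ as follows, for $x=(i_0,\dots,i_q)$:
$$x\otimes(0)\mapsto x,\qquad x\otimes(0,1)\mapsto(i_0,\dots,i_q,k),\qquad x\otimes(1)\mapsto\begin{cases}(k)&q=0,\\0&q>0.\end{cases}$$
It gives a functor $\gamma:\mathcal O_k\otimes\Delta_1\to\mathcal O_k$. Precompose the universal functor $\mathcal O_k\otimes Y_k\to A$ with $\gamma\otimes1$. The result is a transformation over $B$ from $1_{Y_k}$ to the composite $Y_k\to Y_0\to Y_k$. Lemma 8.3 now gives (a). ∎

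Theorem 7.1, Proposition 3.5, paragraph 8.2 and Proposition 8.5 together prove Theorem III.
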